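\documentclass{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{a4wide}

\newcommand{\Gt}{\widetilde G}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Mhat}{\widehat M}
\newcommand{\zt}{\tilde z}
\newcommand{\Hol}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\JJ}{\mathbf J}
\newcommand{\KK}{\mathbf K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\centerline{\large\bf Reduced Spaces and Hamiltonian Covers: a Short Proof}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
A free and proper symplectic action with closed Hamiltonian holonomy
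can be reduced by means of its cylinder valued momentum map. Montaldi
and Ortega proved that the resulting space is symplectically covered
by the ordinary reduced space of a Hamiltonian cover, and they found
the deck transformation group. We give a short, self-contained proof
of their theorem. A single level set in the universal cover is
parametrized using a local section, and the covering property, the
symplectic structure and the group are all read off from that
parametrization.
\end{abstract}

\section*{Introduction}

When a connected Lie group $G$ acts symplectically on a connected
manifold $M$, the obstruction to a momentum map is a group of periods
$\Hol\subset\fg^*$, the Hamiltonian holonomy. One can dispose of it in
the target, which leads to the cylinder valued momentum map of
Condevaux, Dazord and Molino \cite{CDM} and to the reduced spaces
$M_{[\mu]}$ studied by Ortega and Ratiu \cite{OR06}. One can also
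dispose of it in the source, by passing to a cover $N$ on which the
periods vanish \cite{OR04}, and form the usual reduced spaces $N_\mu$
\cite{MW,Meyer}. Montaldi and Ortega \cite[Theorem 3.4]{MO} showed
that if the action is free and proper and $\Hol$ is closed, then
$N_\mu\to M_{[\mu]}$ is a symplectic cover, and they computed its
group when $N$ is a normal cover. The purpose of this note is to prove
that theorem more simply.

The proof in \cite{MO} passes through the full orbit spaces. It
establishes that the lifted action, once made effective, is free and
proper (Propositions 1.5--1.7 there, in the arXiv numbering), and then
uses slices to show that the orbit space of $N$ covers $M/G$
(Proposition 1.9). This cover is restricted to the orbit reduced
spaces, and the conclusion follows from the equivalence of orbit and
point reduction \cite[Theorem 6.4.1]{ORbook}. We need neither
properness of the lifted action, nor the full orbit spaces, nor orbit
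reduction. Instead we regard the universal covering group $\Gt$ and
the fundamental group $\Gamma$ of $M$ as one symmetry group
$L=\Gt\times\Gamma$ of the universal cover $\Mt$. Both $N_\mu$ and
$M_{[\mu]}$ are then quotients of the same level set in $\Mt$, the
second by the isotropy group $L_\mu$ and the first by an open subgroup
of $L_\mu$.

In Section 1 we construct the action of $L$, and in Section 2 we apply
Souriau's cocycle construction \cite{Souriau} to it, which gives all
the momentum maps and their equivariance in one calculation. The facts
in these two sections are known, and are proved so that nothing need
be quoted from \cite{MO} or \cite{OR06}. In particular, the commuting
actions and the isotropy calculation of Proposition~\ref{prop:orbits}
occur in \cite{MO}, whose notation we largely keep. Section 3 contains
the new argument, namely Proposition~\ref{prop:chart} and the proof of
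Theorem~\ref{thm:main}. Comparing the quotients of a level set by two
isotropy groups is an idea familiar from reduction by stages
\cite{stages}, and it is observed in \cite{BGR} that a discrete second
stage produces a cover; no theorem on reduction by stages is used
here. We finish with two examples, the second of which shows how the
deck transformation group must be understood when the reduced spaces
are disconnected.

\section{The lifted action}

Manifolds are Hausdorff and second countable, so their fundamental
groups are countable. Besides elementary covering space theory
\cite[\S1.3]{Hatcher}, we use two textbook results
\cite[Chapter 1]{DK}. First, a closed subgroup of a Lie group is an
embedded Lie subgroup. Second, if a Lie group $B$ acts freely and
properly on a manifold $Y$, then $Y/B$ is a manifold and $Y\to Y/B$ is
a principal $B$-bundle.

Let the connected Lie group $G$ act on the connected manifold $M$. Let
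$q:(\Mt,\zt_0)\to(M,z_0)$ be the universal cover, with discrete deck
transformation group $\Gamma=\pi_1(M,z_0)$, and write $g\mapsto\bar g$
for the universal covering homomorphism $\Gt\to G$, whose kernel is
$\pi_1(G)$.

We lift the action in the classical way (compare
\cite[\S I.9]{Bredon}). Since $\Gt\times\Mt$ is simply connected, the
map $(g,x)\mapsto\bar g\cdot q(x)$ has a unique lift
$(g,x)\mapsto g\cdot x\in\Mt$ with $e\cdot\zt_0=\zt_0$. Then
\[
 e\cdot x=x,\qquad g\cdot(g'\cdot x)=(gg')\cdot x,\qquad
 g\cdot(\gamma\cdot x)=\gamma\cdot(g\cdot x)\quad(\gamma\in\Gamma),
\]
because in each identity, taken in turn, the two sides lift the same
map and agree at $g=g'=e$, $x=\zt_0$. Thus
\[
 L:=\Gt\times\Gamma
\]
acts smoothly on $\Mt$. For $\ell=(g,\gamma)$ put $\bar\ell=\bar g$.
The homomorphism $\ell\mapsto\bar\ell$ is a surjective local
diffeomorphism $L\to G$, and $q(\ell\cdot x)=\bar\ell\cdot q(x)$.

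An element $k\in\pi_1(G)$ covers the identity of $M$, so it acts as a
deck transformation $a(k)$. This is the class of the loop
$k(t)\cdot z_0$, where $k(t)$ is a loop representing $k$. The image
$\Gamma'$ of the homomorphism $a$ is central in $\Gamma$, because the
actions of $\Gt$ and $\Gamma$ commute.

\begin{proposition}\label{prop:orbits}
{\rm(i)} If $q(x)$ and $q(x')$ lie in the same $G$-orbit, then $x$ and
$x'$ lie in the same $L$-orbit.

\noindent{\rm(ii)} If $G$ acts freely, then the isotropy group in $L$
of every point of $\Mt$ is
\[
 D:=\{(k,a(k)^{-1})\mid k\in\pi_1(G)\}.
\]
\end{proposition}

\begin{proof}
(i) If $q(x')=\bar g\cdot q(x)=q(g\cdot x)$, then $x'$ and $g\cdot x$
differ by a deck transformation.

(ii) The group $D$ acts trivially by the definition of $a$. If
$(g,\gamma)$ fixes $x$, then $\bar g$ fixes $q(x)$, so $g\in\pi_1(G)$.
The deck transformation $a(g)\gamma$ then fixes $x$, and so is the
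identity.
\end{proof}

\section{Momentum maps}

From now on $G$ preserves a symplectic form $\omega$ on $M$, and
covers of $M$ carry the pullback of $\omega$.

\subsection{The universal cover and the Hamiltonian covers}

Define a $\fg^*$-valued 1-form $\alpha$ on $M$ by
$\langle\alpha,\xi\rangle=\mathbf i_{\xi_M}\omega$ for $\xi\in\fg$.
Since $\omega$ is closed and invariant, $\alpha$ is closed and
$b^*\alpha=\Ad^*_{b^{-1}}\alpha$ for $b\in G$. The momentum map
$\JJ:\Mt\to\fg^*$ is the primitive of $q^*\alpha$ with $\JJ(\zt_0)=0$.
For $\ell\in L$ and $\nu\in\fg^*$ put
\[
 \ell\cdot\nu:=\Ad^*_{\bar\ell^{-1}}\nu+\JJ(\ell\cdot\zt_0).
\]
Then
\begin{equation}\label{eq:equivariance}
 \JJ(\ell\cdot x)=\ell\cdot\JJ(x),
\end{equation}
because the two sides have the same differential in $x$ and agree at
$\zt_0$. Taking $x=\ell'\cdot\zt_0$ in \eqref{eq:equivariance} gives
$(\ell\ell')\cdot\nu=\ell\cdot(\ell'\cdot\nu)$, so we have a smooth
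affine action of $L$ on $\fg^*$. The factor $\Gt$ acts by the usual
modified coadjoint action. The factor $\Gamma$ acts by translations,
through the homomorphism
\[
 h:\Gamma\to\fg^*,\qquad h(\gamma)=\JJ(\gamma\cdot\zt_0),
\]
whose image $\Hol$ is the \emph{Hamiltonian holonomy}.

A connected cover with base point $p_N:N\to M$ has the form
$N=\Mt/\Gamma_N$ for a subgroup $\Gamma_N<\Gamma$, and inherits the
action of $\Gt$. It is \emph{Hamiltonian} if this action has a
momentum map $\JJ_N$, which we take to vanish at the base point. Such
a map must pull back to $\JJ$. Hence $N$ is Hamiltonian exactly when
$\Gamma_N<\ker h$, and $\JJ_N$ is then the map induced by $\JJ$. The
extreme cases are $\Mt$ and $\Mhat:=\Mt/\ker h$.

\subsection{The cylinder valued momentum map}

Suppose that $\Hol$ is closed. It is then a countable embedded Lie
subgroup of $\fg^*$, hence \emph{discrete}, and the projection
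$\nu\mapsto[\nu]$ onto the cylinder $C=\fg^*/\Hol$ is a local
diffeomorphism. By \eqref{eq:equivariance} the formula
\[
 \KK(q(x))=[\JJ(x)]
\]
defines a smooth map $\KK:M\to C$ with differential $\alpha$. This is
the \emph{cylinder valued momentum map}. As $C$ is the orbit space of
the normal subgroup $\Gamma$ of $L$, the group $L$ acts on $C$. If
$\bar\ell=e$, then $\ell\cdot\zt_0\in\Gamma\cdot\zt_0$, so $\ell$
translates $\fg^*$ by an element of $\Hol$. The action on $C$ therefore
factors through a smooth action of $G$, for which $\KK$ is equivariant.

\section{Reduction and covers}

In this section the action of $G$ is free and proper and $\Hol$ is
closed. We fix $\mu\in\JJ(\Mt)$; for any other value all the reduced
spaces below are empty, since $\JJ(\Mt)$ is invariant under $\Hol$.

\subsection{The reduced spaces}\label{sec:reduced}

Write $G_{[\mu]}$, $\Gt_\mu$ and $L_\mu$ for the isotropy groups of
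$[\mu]\in C$ and $\mu\in\fg^*$. For a Hamiltonian cover $N$, the two
spaces to be compared are
\[
 M_{[\mu]}=\KK^{-1}([\mu])/G_{[\mu]}
 \qquad\text{and}\qquad
 N_\mu=\JJ_N^{-1}(\mu)/\Gt_\mu,
\]
with quotient maps $\pi$ and $\pi_N$. (Dividing $\Gt$ by the kernel of
its action on $N$, as is done in \cite{MO}, does not change $N_\mu$.)
The natural map $(p_N)_\mu:N_\mu\to M_{[\mu]}$ is defined by
\begin{equation}\label{eq:natural}
 (p_N)_\mu\circ\pi_N=\pi\circ p_N\qquad\text{on }\JJ_N^{-1}(\mu).
\end{equation}

The argument of \cite{MW,Meyer} makes $M_{[\mu]}$ symplectic. Indeed,
by freeness each $\alpha_y:T_yM\to\fg^*$ is onto, with kernel
$(\fg\cdot y)^\omega$. So $\KK$, $\JJ$ and $\JJ_N$ are submersions,
and $Y:=\KK^{-1}([\mu])$ is a closed submanifold. The closed subgroup
$G_{[\mu]}$ acts freely and properly on $Y$, so $\pi:Y\to M_{[\mu]}$
is a principal bundle. The closed invariant form $\omega|_Y$ has
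kernel $\ker T_y\KK\cap\fg\cdot y=\fg_{[\mu]}\cdot y$ at $y$, which is
the vertical space. Hence $\omega|_Y=\pi^*\omega_{[\mu]}$ for a unique
symplectic form $\omega_{[\mu]}$.

For the moment $N_\mu$ carries only the quotient topology. Its
\emph{reduced structure} consists of the smooth structure making
$\pi_N$ a submersion, and the symplectic form whose pullback by
$\pi_N$ is the restriction of $p_N^*\omega$. These conditions
determine it uniquely, and its existence will come out of the proof.

Finally, following \cite{MO}, put $\sigma_\mu(g)=g\cdot\mu-\mu$ for
$g\in\Gt$, and
\[
 \Gamma_\mu:=h^{-1}\bigl(\sigma_\mu(\Gt)\bigr)
 =\{\gamma\in\Gamma\mid\gamma\cdot\mu\in\Gt\cdot\mu\}.
\]
Thus $\gamma\in\Gamma_\mu$ if and only if $(g,\gamma)\in L_\mu$ for
some $g$. In other words, projection to the second factor gives an
exact sequence
\begin{equation}\label{eq:exact}
 1\longrightarrow\Gt_\mu\longrightarrow L_\mu\longrightarrow
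 \Gamma_\mu\longrightarrow1 .
\end{equation}
The group $D$ acts trivially on $\Mt$, so it lies in $L_\mu$ by
\eqref{eq:equivariance}, and its image in $\Gamma_\mu$ is $\Gamma'$.
Also $\Gamma_N$ fixes $\mu$, so $\Gamma_N<\Gamma_\mu$, and its inverse
image in $L_\mu$ is $A:=\Gt_\mu\times\Gamma_N$.

\subsection{The covering theorem}

Put $Z=\JJ^{-1}(\mu)\subset\Mt$ and $\rho=\pi\circ q:Z\to M_{[\mu]}$.

\begin{proposition}\label{prop:chart}
The map $\rho$ is a surjective submersion. For any smooth section
$s:U\to Z$ of $\rho$ over an open set $U\subset M_{[\mu]}$, the map
\[
 \Phi:L_\mu\times U\longrightarrow\rho^{-1}(U),\qquad
 \Phi(\ell,u)=\ell\cdot s(u),
\]
is a surjective local diffeomorphism whose fibres are the sets
$\ell D\times\{u\}$.
\end{proposition}

\begin{proof}
The point $\mu$ is isolated in $\mu+\Hol$. So $Z$ is open in
$\{x\mid\JJ(x)\in\mu+\Hol\}$, the inverse image of $Y$ in $\Mt$.
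Likewise $L_\mu$ is open in $\{\ell\mid\ell\cdot\mu\in\mu+\Hol\}$, the
inverse image of $G_{[\mu]}$ in $L$. Hence $Z\to Y$ and
$L_\mu\to G_{[\mu]}$ are local diffeomorphisms. The first is onto,
because $\Gamma$ is transitive on $\mu+\Hol$, and so $\rho$ is a
surjective submersion. In the commutative square
\[
\begin{CD}
 L_\mu\times U @>\Phi>> \rho^{-1}(U)\\
 @VVV @VVqV\\
 G_{[\mu]}\times U @>>> \pi^{-1}(U)
\end{CD}
\]
the bottom arrow $(b,u)\mapsto b\cdot q(s(u))$ is a trivialization of
the principal bundle $\pi$, and the vertical arrows are local
diffeomorphisms. So $\Phi$ is a local diffeomorphism.

Let $x\in Z$ with $\rho(x)=u\in U$. By
Proposition~\ref{prop:orbits}, the solutions $\ell\in L$ of
$x=\ell\cdot s(u)$ form exactly one coset $\ell D$, and applying $\JJ$
shows that they lie in $L_\mu$. Since $\rho\circ\Phi$ is the
projection to $U$, we get $\Phi^{-1}(x)=\ell D\times\{u\}$.
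\end{proof}

Reduced spaces need not be connected. We call a cover \emph{normal
with deck transformation group $F$} if $F$ acts on it by deck
transformations, simply transitively on every fibre. This is the
property established in \cite{MO}. When the total space is connected,
uniqueness of lifts shows that $F$ contains every deck transformation;
for the disconnected case see Example~\ref{eg:disconnected}.

\begin{theorem}[Montaldi and Ortega]\label{thm:main}
Let the connected Lie group $G$ act freely, properly and
symplectically on the connected manifold $(M,\omega)$, with closed
Hamiltonian holonomy, and let $N$ be a Hamiltonian cover of $M$. Then
$N_\mu$ has a reduced structure, and $(p_N)_\mu:N_\mu\to M_{[\mu]}$ is
a symplectic cover. If $N$ is a normal cover of $M$, then $(p_N)_\mu$
is normal with deck transformation group
\[
 \Gamma_\mu/(\Gamma_N\Gamma').
\]
In particular, $\Mt_\mu\to M_{[\mu]}$ is a normal symplectic cover
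with group $\Gamma_\mu/\Gamma'$.
\end{theorem}

\begin{proof}
Since $\JJ_N^{-1}(\mu)=Z/\Gamma_N$, we have $N_\mu=Z/A$, and
$(p_N)_\mu$ is the map induced by $\rho$. Being a surjective
submersion, $\rho$ has a section over a neighbourhood $U$ of any given
point. By Proposition~\ref{prop:chart}, following $\Phi$ by the open
map $Z\to Z/A$ gives a continuous open surjection
\[
 L_\mu\times U\longrightarrow (p_N)_\mu^{-1}(U)
\]
with fibres $A\ell D\times\{u\}$. Now $A$ contains the kernel in
\eqref{eq:exact}, so for $\ell=(g,\gamma)$ the double coset $A\ell D$
is the full inverse image of
$\Gamma_N\gamma\Gamma'=\Gamma_N\Gamma'\gamma$. These are therefore
also the fibres of the continuous open surjection
$L_\mu\times U\to F\times U$, where $F$ is the discrete coset space
$\Gamma_N\Gamma'\backslash\Gamma_\mu$. We obtain a homeomorphism over
$U$,
\begin{equation}\label{eq:trivialization}
 (p_N)_\mu^{-1}(U)\;\cong\;F\times U .
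\end{equation}
Thus $(p_N)_\mu$ is a cover with countable fibre $F$.

Pull back the smooth structure and the symplectic form of $M_{[\mu]}$
through this cover. The right-hand side of \eqref{eq:natural} is a
submersion, because $\rho$ is, and it pulls $\omega_{[\mu]}$ back to
the restriction of $p_N^*\omega$. So what we have put on $N_\mu$ is
the reduced structure, and the cover is symplectic.

If $\Gamma_N$ is normal in $\Gamma$, then $F$ is the group
$\Gamma_\mu/(\Gamma_N\Gamma')$ and $A$ is normal in $L_\mu$. Hence
$L_\mu$ acts on $N_\mu=Z/A$. Since
$\ell'\cdot\Phi(\ell,u)=\Phi(\ell'\ell,u)$, in every trivialization
\eqref{eq:trivialization} an element of $L_\mu$ acts as left
multiplication by its image in $F$. The action therefore factors
through an action of $F$ by deck transformations, simply transitive on
every fibre.
\end{proof}

\begin{corollary}
The cover $\Mhat_\mu\to M_{[\mu]}$ is normal with group
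$\bigl(\Hol\cap\sigma_\mu(\Gt)\bigr)/h(\Gamma')$. It is a
symplectomorphism if and only if $h(\Gamma')=\Hol\cap\sigma_\mu(\Gt)$.
\end{corollary}

\begin{proof}
Take $\Gamma_N=\ker h$, and note that $h$ identifies
$\Gamma_\mu/\ker h$ with $\Hol\cap\sigma_\mu(\Gt)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G=\RR^2$ act by simultaneous translations on
$M=\RR^2\times(\RR^2/\ZZ^2)$, each factor having the standard area
form $\omega_0$. Identify $w\in\RR^2$ with
$\omega_0(\cdot,w)\in\fg^*$. Then $\JJ(v,w)=v+w$, and
$L=\RR^2\times\ZZ^2$ acts on $\fg^*$ by $(g,n)\cdot\nu=\nu+2g+n$. Thus
$\Hol=\ZZ^2$ and $\Mhat=\Mt$. For $\mu=0$ we have $Z=\{(-w,w)\}$. No
nontrivial element of either factor of $L$ preserves $Z$, but
$L_\mu=\{(-n/2,n)\}$ does, acting by $w\mapsto w+n/2$. The cover in
Theorem~\ref{thm:main} is $\RR^2\to\RR^2/\frac12\ZZ^2$, with group
$\Gamma_\mu=\ZZ^2$.
\end{example}

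\begin{example}\label{eg:disconnected}
Let $M=\{(t,\tau,\theta,r)\in\RR^2\times S^1\times\RR\mid\tau<r^2\}$,
with $\omega=\dd t\wedge\dd\tau+\dd\theta\wedge\dd r$ and a base point
at which $\tau=0$. Let $G=\RR$ translate $t$. Then $\JJ=\tau$,
$\Hol=0$ and $\Gamma_\mu/\Gamma'=\Gamma=\ZZ$. At $\mu=0$ the cover
$\Mt_\mu\to M_{[\mu]}$ is
\[
 \RR\times(\RR\setminus\{0\})\longrightarrow
 S^1\times(\RR\setminus\{0\}).
\]
It is normal with group $\ZZ$, as the theorem says. However, its two
components can be translated independently, so the group of all its
automorphisms is $\ZZ^2$. Without connectedness, the group in
Theorem~\ref{thm:main} therefore cannot be taken to mean the full
automorphism group of the cover.
\end{example}

\end{document}
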